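\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\emp}{\operatorname{emp}}
\newcommand{\paw}{\mathrm{paw}}
\newcommand{\claw}{\mathrm{claw}}
\newcommand{\dia}{\mathrm{diamond}}

\begin{document}

\title{The weight systems that arise from the loopy polynomial}
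\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov, Nenashev, Shapiro, and Vaintrob asked which specializations, quotients, or refinements of their loopy polynomial satisfy the four-term relation for graphs. We answer this for a common refinement of the loopy polynomial and the Tutte symmetric function by computing its universal four-term quotient ring. Every resulting weight system is a combination of coefficients of the chromatic symmetric function and three further invariants, one of which is the weight system of the Jones polynomial. We deduce a complete list of the four-term specializations of the loopy polynomial over a field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

A weight system is a function on chord diagrams that satisfies the four-term relation. By a theorem of Kontsevich \cite{barnatan,kontsevich}, weight systems in characteristic zero are exactly the leading terms of finite type invariants of framed knots. Lando \cite{lando} formulated a four-term relation for graphs, and any graph invariant that satisfies it gives a weight system when it is applied to the intersection graph of a chord diagram.

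Deletion and contraction are one source of such invariants. Chmutov, Duzhin, and Lando \cite{cdl} used a deletion-contraction relation on vertex-weighted graphs to construct a family of weight systems, which Noble and Welsh \cite{noblewelsh} identified with Stanley's chromatic symmetric function \cite{stanley95}. The $U$-polynomial \cite{noblewelsh}, its extension \cite{merinonoble}, and the Tutte symmetric function \cite{stanley98} generalize this family, but they do not satisfy the four-term relation. On the other hand, Fomichev and Karev \cite{fomichevkarev} showed that a signed count of $3$-colourings does satisfy it, and that this count extends the weight system of the Jones polynomial to all graphs.

The loopy polynomial $\cL_G$ of Kirillov, Nenashev, Shapiro, and Vaintrob \cite{bizonotopal,loopy} is defined by a deletion-contraction relation in which the contracted edge is kept as a loop and the deleted edge contributes a factor $t$. They asked \cite[Section 11.6]{loopy} which of its specializations, quotients, or refinements satisfy the four-term relation.

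We study a refinement $W_G$ that specializes to all of the polynomials above. Theorem \ref{thm:main} gives a presentation of the largest quotient ring in which $W_G$ satisfies the four-term relation, and it identifies all of the weight systems that arise. The values $t=1$, $0$, and $-1$ are exceptional, and each contributes one invariant besides the coefficients of the chromatic symmetric function. Section \ref{section:maintheorem} deduces Theorem \ref{thm:main} from a calculation, Lemma \ref{lem:key}, which is carried out in Section \ref{section:keylemma}. In Section \ref{section:loopy}, we list the four-term specializations of $\cL_G$, and for each value of $t$ we find all linear functions of $\cL_G$ that satisfy the four-term relation.

\section{Background}\label{section:background}

Graphs are finite and simple unless they are called multigraphs. The \emph{order} of a graph $G$ is its number of vertices, and $e(G)$ is its number of edges. A connected multigraph with $n$ vertices and $n-1+\nu$ edges has \emph{nullity} $\nu$. We identify a subset $A\subseteq E(G)$ with the spanning subgraph that it forms, and we write $G[S]$ for the subgraph induced by a set $S$ of vertices. The path, cycle, and complete graph of order $n$ are $P_n$, $C_n$, and $K_n$, and we write disjoint unions as products.

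\begin{definition}\cite{lando}
Let $ab$ be an edge of $G$. The graph $G^{ab}$ is obtained from $G$ by toggling the adjacency of $a$ and $v$ for every neighbour $v\neq a$ of $b$. A graph invariant $f$ is a \emph{$4$-invariant} if it satisfies the \emph{four-term relation}
\begin{equation}\label{eq:4T}
f(G)-f(G-ab)-f(G^{ab})+f(G^{ab}-ab)=0
\end{equation}
for every $G$ and every ordered pair $(a,b)$ of adjacent vertices.
\end{definition}

Exchanging $G$ and $G^{ab}$ only changes the sign of \eqref{eq:4T}. The relation is trivial if $a$ is the only neighbour of $b$.

\begin{definition}\cite{bizonotopal,loopy}
The \emph{loopy polynomial} $\cL_G\in\mathbb Z[t,x_0,x_1,\ldots]$ of a multigraph $G$ is multiplicative over connected components, equals $x_j$ for a single vertex with $j$ loops, and satisfies
\begin{equation}\label{eq:loopy}
\cL_G=\cL_{G/e}+t\,\cL_{G-e}
\end{equation}
for every edge $e$ that is not a loop. Here $G/e$ is obtained by identifying the ends of $e$ and keeping $e$ as a loop.
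\end{definition}

Our refinement is the extended $U$-polynomial \cite{merinonoble} with the variable $t$ inserted.

\begin{definition}
Let $R$ be the polynomial ring over $\Q$ in $t$ and the variables $w_{n,\nu}$, where $n\geq1$ and $0\leq\nu\leq\binom{n-1}2$. We abbreviate $w_{n,0}$ as $w_n$, and we grade $R$ by $\deg t=0$ and $\deg w_{n,\nu}=n$. For a graph $A$, let $w_A$ be the product of the variables $w_{n,\nu}$ indexed by the orders and nullities of its components. We define
\begin{equation}\label{eq:W}
W_G=\sum_{A\subseteq E(G)}t^{e(G)-e(A)}w_A.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:refines}
The loopy polynomial is obtained from $W_G$ by substituting
\begin{equation}\label{eq:substitution}
w_{n,\nu}=\sum_{j=0}^\nu\binom\nu j(-t)^{\nu-j}x_{n-1+j}.
\end{equation}
\end{proposition}

\begin{proof}
The right side of \eqref{eq:substitution} is the image of $z^{n-1}(z-t)^\nu$ under the linear map $z^j\mapsto x_j$. With these values, \eqref{eq:W} makes sense for multigraphs and is multiplicative. Summing over whether a given loop lies in $A$ produces a factor $t+(z-t)=z$ in its component, so a vertex with $j$ loops has value $x_j$. If $e$ is not a loop, then the sets $A$ that omit $e$ give $t$ times the value of $G-e$. The sets that contain $e$ give the value of $G/e$, because contracting $e$ lowers the order of its component by one and the new loop restores the factor $z$.
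\end{proof}

At $t=1$, the substitution $w_{n,\nu}=x_n(y-1)^\nu$ gives the $U$-polynomial, and $w_{n,\nu}=v^{n-1+\nu}p_n$ gives the Tutte symmetric function, where $p_n$ is a power sum. The case $v=-1$ is the \emph{chromatic symmetric function} $X_G$, which is the generating function for proper colourings \cite{stanley95}.

\begin{example}
We have $W_{K_2}=tw_1^2+w_2$, $W_{P_3}=t^2w_1^3+2tw_1w_2+w_3$, and $W_{K_3}=t^3w_1^3+3t^2w_1w_2+3tw_3+w_{3,1}$. For $G=K_3$ and $f=W$, the left side of \eqref{eq:4T} is therefore
\[
w_{3,1}+(3t-2)w_3+(t-1)(3t-1)w_1w_2+t(t-1)^2w_1^3.
\]
\end{example}

We now name the other invariants that will appear.

\begin{definition}
Let $G$ be a graph.
\begin{enumerate}
\item Let $\emp(G)$ be $1$ if $G$ has no edges and $0$ otherwise.
\item Let $J(G)$ be the sum, over all colourings of the vertices with three colours, of $(-1)^m$, where $m$ is the number of edges whose ends have different colours.
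\item Let $\cl(G)$ be $(-1)^k$ if $G$ consists of $K_k$ and isolated vertices for some $k\geq2$, and $0$ otherwise.
\item Let $\sq(G)$ be the number of sets $S$ of four vertices such that $G[S]$ contains a $4$-cycle.
\end{enumerate}
\end{definition}

Up to a constant factor for each vertex, $J$ is the invariant of Fomichev and Karev \cite{fomichevkarev} that extends the Jones weight system. The invariant $\sq$ is Lando's count of vertex quadrangles \cite{lando}. In each order, the functions $1$, $e(G)$, and $\emp(G)$ are linear functions of $X_G$.

Let $I\subset R$ be the homogeneous ideal generated by the left sides of \eqref{eq:4T} for $f=W$. If $\psi$ is a homomorphism from $R$ to a commutative $\Q$-algebra, then $\psi(W_G)$ is a $4$-invariant exactly when $\psi(I)=0$. To describe $R/I$, let $\Lambda=\Q[t,w_1,w_2,\ldots]\subset R$ and define a homomorphism of $\Q[t]$-algebras
\[
\theta:\Lambda\to\Q[t,q,u],\qquad \theta(w_n)=qu^{n-1}.
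\]
Throughout the paper, we set
\begin{equation}
s=t-1,\qquad \kappa=stq+(s+t)u,\qquad \Delta=q(sq+u)^2(tq+u),
\end{equation}
and we let $\fc$ be the ideal of $\Q[t,q,u]$ generated by $\kappa\Delta$ and $(t+1)u\Delta$.

\begin{theorem}\label{thm:main}\hspace{2pt}
\begin{enumerate}
\item The inclusion of $\Lambda$ in $R$ induces an isomorphism
\[
\Lambda/s\,\theta^{-1}(\fc)\cong R/I.
\]
\item Let $\psi:R\to\cK$ be a homomorphism to a commutative $\Q$-algebra such that $\psi(W_G)$ is a $4$-invariant. Then on graphs of any fixed order, $\psi(W_G)$ is a $\cK$-linear combination of $J(G)$, $\cl(G)$, $\sq(G)$, and the coefficients of $X_G$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:five} and Proposition \ref{prop:square} will show that all of the invariants in Part 2 do occur.

\section{Proof of Theorem \ref{thm:main}}\label{section:maintheorem}

We first eliminate the variables of positive nullity and settle the orders up to four. We then construct six specializations that vanish on $I$. Lemma \ref{lem:key} will supply enough elements of $I$ to show that these six cut out $I$ in all higher orders.

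\begin{lemma}\label{lem:eliminate}
Every homogeneous element of $R$ is congruent modulo $I$ to an element of $\Lambda$ of the same degree.
\end{lemma}

\begin{proof}
Let $\nu\geq1$. Form a graph $G$ of order $n$ by joining a vertex $a$ to all of the others and adding $\nu$ more edges, one of which meets a vertex $b$. The other three graphs in \eqref{eq:4T} are proper spanning subgraphs of $G$. Therefore $w_{n,\nu}$ is congruent to a homogeneous polynomial in $t$ and variables that correspond to graphs with fewer edges. The result follows by induction on the number of edges.
\end{proof}

The \emph{claw} is the star of order four, the \emph{paw} is a triangle with a pendant edge, and the \emph{diamond} is $K_4$ with an edge removed.

\begin{lemma}\label{lem:small}
The four-term relations of order at most four are spanned by $K_1r_1$ and
\begin{align*}
r_1&=K_3-2P_3+K_2K_1, & r_4&=\dia-C_4-\paw+P_4,\\
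r_2&=\paw-2P_4+K_2K_2, & r_5&=K_4-\dia-\paw+K_3K_1.\\
r_3&=\paw-P_4-\claw+P_3K_1,
\end{align*}
Moreover, $I\cap\Lambda$ is zero in degrees at most three, and in degree four it is spanned over $\Q[t]$ by $s(w_1w_3-w_2^2)$.
\end{lemma}

\begin{proof}
Suppose that $b$ has exactly one neighbour $v\neq a$. We may assume that $av$ is an edge. In order three we obtain $r_1$. In order four we obtain $K_1r_1$, $r_2$, $r_3$, or $r_4$ according as the last vertex is adjacent to neither $a$ nor $v$, to $a$ only, to $v$ only, or to both.

Now suppose that $b$ has two neighbours besides $a$. If exactly one of them is adjacent to $a$, then exchanging them shows that the relation is trivial. Otherwise we obtain $\pm r_5$ if they are adjacent to each other and $\pm(r_3+r_4)$ if they are not.

Applying $W$ to $r_1$, $r_2$, $r_4$, and $r_5$ gives equations that successively solve for $w_{3,1}$, $w_{4,1}$, $w_{4,2}$, and $w_{4,3}$, each with coefficient one. These equations impose no relation on $\Lambda$. The remaining relation is
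\[
W_{r_2-r_3}=(W_{\claw}-W_{P_4})+(W_{K_2K_2}-W_{P_3K_1})=t(w_1w_3-w_2^2)+(w_2^2-w_1w_3).\qedhere
\]
\end{proof}

In the next Proposition, $\varepsilon$ is a variable with $\varepsilon^2=0$. Part 1 is due to Chmutov, Duzhin, and Lando \cite{cdl}, and Part 4 is due to Fomichev and Karev \cite{fomichevkarev}. We include short proofs.

\begin{proposition}\label{prop:five}
Each of the following substitutions sends $W_G$ to the stated $4$-invariant.
\begin{enumerate}
\item Setting $t=1$ and $w_{n,\nu}=(-1)^{n-1+\nu}p_n$ gives $X_G$.
\item Setting $w_{n,\nu}=(\varepsilon-s)^{n-1+\nu}$, with $t$ left free, gives $1+\varepsilon e(G)$.
\item Setting $w_{n,\nu}=(-t)^{n-1+\nu}$, with $t$ left free, gives $\emp(G)$.
\item Setting $t=-1$ and $w_{n,\nu}=3\cdot2^{n-1+\nu}$ gives $J(G)$.
\item Setting $t=0$, $w_1=1$, $w_{K_n}=(-1)^n\varepsilon$ for $n\geq2$, and all other variables to zero gives $\emp(G)+\varepsilon\cl(G)$.
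\end{enumerate}
\end{proposition}

\begin{proof}
The value in Part 1 was recalled above, and those in Parts 2 and 3 follow from the binomial theorem. In Part 5, only $A=E(G)$ contributes. For Part 4, write the sign of an edge as $-1+2\delta$, where $\delta$ indicates that its ends have the same colour, and expand the product over the edges.

The difference $X_{G-ab}-X_G$ enumerates the proper colourings of $G-ab$ in which $a$ and $b$ have the same colour. Passing to $G^{ab}$ preserves the union of the neighbourhoods of $a$ and $b$, so it preserves this set of colourings. Thus $X_G$ is a $4$-invariant, and so are $1$, $e(G)$, and $\emp(G)$.

For $J$, take the colours to be the nonzero vectors of $\mathbb F_2^2$ and let $\omega$ be the nonzero alternating form. The sign of a colouring $\gamma$ is the product of $(-1)^{\omega(\gamma_i,\gamma_j)}$ over the edges $ij$. The difference $J(G)-J(G-ab)$ is twice the sum of the signs in $G$ of the colourings with $\gamma_a\neq\gamma_b$. Replacing $\gamma_b$ by $\gamma_a+\gamma_b$ is an involution on these colourings, and by bilinearity it exchanges their signs in $G$ and $G^{ab}$.

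For $\cl$, we may assume that $b$ has a neighbour other than $a$. If $\cl(G-ab)\neq0$, then $b$ lies in the clique of $G-ab$ and $a$ is isolated, so $\cl(G^{ab})\neq0$. Up to exchanging $G$ and $G^{ab}$, a relation with a nonzero term therefore has $G$ equal to $K_k$ together with isolated vertices, where $k\geq3$. It reads $(-1)^k-0-0+(-1)^{k-1}=0$.
\end{proof}

The sixth specialization is an infinitesimal deformation in $t$. We will use the following standard property of Lando's Hopf algebra \cite{lando}.

\begin{lemma}\label{lem:connected}
Let $f$ and $f^c$ be graph invariants with values in a commutative ring such that
\begin{equation}\label{eq:partition}
f(G)=\sum_\pi\prod_{S\in\pi}f^c(G[S]),
\end{equation}
where $\pi$ ranges over the set partitions of the vertices. Then $f$ satisfies \eqref{eq:4T} in all orders at most $n$ if and only if $f^c$ does.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:partition} into the left side of \eqref{eq:4T}. The partitions that separate $a$ from $b$ cancel. What remains is the sum, over the sets $S$ containing $a$ and $b$, of $f(G-S)$ times the left side of \eqref{eq:4T} for $f^c$ and $G[S]$. Since $f$ is $1$ on the graph with no vertices, the result follows by induction on $n$.
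\end{proof}

\begin{proposition}\label{prop:square}
Let $\fm=(s,u)\subset\Q[t,u]$ and $z=s+u$. There is a homomorphism of $\Q[t]$-algebras $\psi:R\to\Q[t,u]/\fm^4$ with $\psi(w_n)=u^{n-1}$ and $\psi(I)=0$. It satisfies
\begin{equation}\label{eq:square}
\psi(W_G)=X_G\big|_{p_k=(-z)^{k-1}}+sz^2\sq(G).
\end{equation}
In particular, $\sq$ is a $4$-invariant.
\end{proposition}

\begin{proof}
Set $\psi(w_n)=u^{n-1}$, and set $\psi(w_{n,\nu})=0$ for $n\geq5$. Define the four remaining values by requiring $f(G)=\psi(W_G)$ to vanish on $r_1$, $r_2$, $r_4$, and $r_5$. Since $\psi(w_1w_3-w_2^2)=0$, Lemma \ref{lem:small} shows that $f$ satisfies \eqref{eq:4T} in orders at most four. Define
\[
g(H)=\sum_{A\subseteq E(H)}s^{e(H)-e(A)}\psi(w_A),
\]
and let $f^c(G)$ be the sum of $g(H)$ over the connected spanning subgraphs $H$ of $G$. Because $t=1+s$, the sum of $g(H)$ over all spanning subgraphs is $f(G)$, so \eqref{eq:partition} holds. By Lemma \ref{lem:connected}, $f^c$ vanishes on $r_1,\ldots,r_5$. It also vanishes on disconnected graphs, and it equals $z^{k-1}$ on trees of order $k$.

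From $r_1$ we obtain $f^c(K_3)=2z^2$. Thus $g(K_3)=-z^2$ and $\psi(w_{3,1})\equiv-z^2$ modulo $\fm^3$. From $r_2$ we obtain $f^c(\paw)=2z^3$, so that
\[
-z^3=g(\paw)=s\psi(w_{3,1})+\psi(w_{4,1}).
\]
This gives $\psi(w_{4,1})=-uz^2$. Using $f^c(C_4)=4z^3+\psi(w_{4,1})$ and then $r_4$ and $r_5$, we find that
\begin{equation}\label{eq:fourvalues}
f^c(C_4)=3z^3+sz^2,\quad f^c(\dia)=4z^3+sz^2,\quad f^c(K_4)=6z^3+sz^2.
\end{equation}

We claim that $\psi(w_{n,\nu})\in\fm^{n-1}$ for all $n$ and $\nu$. Only $w_{4,2}$ and $w_{4,3}$ remain to be checked. If $H$ is connected of order $n$ and $A\subseteq E(H)$ has $k$ components, then $e(H)-e(A)\geq k-1$. Hence the term of $g(H)$ indexed by $A$ lies in $\fm^{n-1}$ whenever the claim holds for the components of $A$. The last two equations of \eqref{eq:fourvalues} now give the claim for $w_{4,2}$ and then for $w_{4,3}$.

The same estimate shows that $f^c$ vanishes in orders at least five. Therefore $f$ is a $4$-invariant by Lemma \ref{lem:connected}.

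Finally, let $\mu(G)$ be the sum of $(-1)^\nu$ over the connected spanning subgraphs of $G$, where $\nu$ is the nullity. It equals $1$ on trees, $2$ on $K_3$ and the paw, and $3$, $4$, and $6$ on $C_4$, the diamond, and $K_4$. Thus in order $k$ we have $f^c=z^{k-1}\mu$, with the additional term $sz^2\sq$ when $k=4$. Now \eqref{eq:square} follows from \eqref{eq:partition} because $sz^2\fm=0$.
\end{proof}

The elements of $I$ that we need are given by the following Lemma, which is proved in Section \ref{section:keylemma}.

\begin{lemma}\label{lem:key}
We have $s\ker\theta\subseteq I$. Furthermore, for every $j\geq0$, the set $\theta(I\cap\Lambda)$ contains
\[
su^j\kappa\Delta\qquad\text{and}\qquad su^j\bigl(t\kappa-(t+1)u\bigr)\Delta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:key}]
The map $\Lambda\to R/I$ is surjective by Lemma \ref{lem:eliminate}, so for Part 1 we must show that $I\cap\Lambda=s\,\theta^{-1}(\fc)$. By Proposition \ref{prop:five}, Part 1, we have $I\cap\Lambda\subseteq s\Lambda$.

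The set $\theta(I\cap\Lambda)$ is a $\Q[t,q]$-module, so by Lemma \ref{lem:key} it contains $s\fc$. Given $r\in\theta^{-1}(\fc)$, we can therefore find $sr'\in I\cap\Lambda$ with $\theta(r')=\theta(r)$. Since $s(r-r')\in s\ker\theta\subseteq I$, we have $sr\in I$. This proves that $s\,\theta^{-1}(\fc)\subseteq I$.

The reverse inclusion holds in degrees at most four by Lemma \ref{lem:small}. Let $r\in\Lambda$ be homogeneous of degree $n\geq5$, and suppose only that $r$ vanishes under the six specializations in Proposition \ref{prop:five} and Proposition \ref{prop:square}. We will show that $r\in s\,\theta^{-1}(\fc)$.

The first specialization shows that $s$ divides $r$. On $\Lambda$, the second and third are $\theta$ followed by $(q,u)=(1,\varepsilon-s)$ and $(q,u)=(1,-t)$. Hence $\theta(r)$ is divisible by $(sq+u)^2$ and by $tq+u$. It is also divisible by $q$, so
\[
\theta(r)=s\Delta\,h(t,q,u),
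\]
where $h$ is homogeneous of degree $n-4\geq1$ in $q$ and $u$. The last three specializations factor through $\theta$ as well.
\begin{itemize}
\item The fourth sets $(t,q,u)=(-1,3,2)$ and gives $96\,h(-1,3,2)=0$.
\item The fifth sets $(t,q,u)=(0,1,\varepsilon)$ and gives $-\varepsilon\,h(0,1,0)=0$.
\item The sixth sets $q=1$, reduces modulo $\fm^4$, and gives $s(s+u)^2h(1,1,0)=0$.
\end{itemize}
Thus $h$ vanishes at these three points.

Consider the degree $n-4$ part of $\Q[t,q,u]/(\kappa,(t+1)u)$. It is annihilated by $st(t+1)$, because
\[
st(t+1)q=(t+1)\kappa-(s+t)(t+1)u.
\]
It is therefore the direct sum of its specializations at $t=-1$, $0$, and $1$. At these values the ideal $(\kappa,(t+1)u)$ becomes $(2q-3u)$, $(u)$, and $(u)$, respectively, and we have just shown that $h$ lies in each of them. Hence $h\in(\kappa,(t+1)u)$, which gives $r\in s\,\theta^{-1}(\fc)$ and proves Part 1.

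Together with Lemma \ref{lem:eliminate}, this argument shows that in each degree $n\geq5$, the ideal $I$ is the common kernel of the six specializations. In that degree, any $\psi$ that vanishes on $I$ factors $\Q$-linearly through their product. Part 2 now follows for $n\geq5$ from the values in Proposition \ref{prop:five} and \eqref{eq:square}.

For $n\leq4$, the relations of Lemma \ref{lem:small} show that a $4$-invariant is determined by its values on $C_4$ and on disjoint unions of paths. The chromatic symmetric functions of these unions are triangular in the power sum basis, and hence linearly independent. Since $\sq$ vanishes on them and $\sq(C_4)=1$, Part 2 holds in these orders as well.
\end{proof}

\section{Specializations of the loopy polynomial}\label{section:loopy}

In this section, $\Bbbk$ is a field of characteristic zero. We begin with multiplicative invariants.

\begin{corollary}\label{cor:points}
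A specialization of $W_G$ in $\Bbbk$ is a $4$-invariant if and only if one of the following holds for all $n$ and $\nu$, where $c\in\Bbbk$ is a constant.
\begin{enumerate}
\item We have $t=1$ and $w_{n,\nu}=(-1)^\nu w_n$.
\item We have $w_{n,\nu}=c^n(-s)^{n-1+\nu}$.
\item We have $w_{n,\nu}=c^n(-t)^{n-1+\nu}$.
\item We have $t=-1$ and $w_{n,\nu}=3c^n2^{n-1+\nu}$.
\end{enumerate}
On graphs of order $n$, these give an evaluation of $X_G$, $c^n$, $c^n\emp(G)$, and $c^nJ(G)$, respectively.
\end{corollary}

\begin{proof}
These are $4$-invariants by Proposition \ref{prop:five}. Conversely, a specialization that vanishes on $I$ is determined by its restriction to $\Lambda$, so if $t=1$ we are in the first case.

Suppose that $t\neq1$. By Theorem \ref{thm:main}, the specialization vanishes on $\theta^{-1}(\fc)$, so in particular $w_{i+1}w_j=w_iw_{j+1}$. If $w_1=0$, then all $w_n$ vanish because $w_{n+1}^2=w_nw_{n+2}$, and we take $c=0$. Otherwise $w_n=qu^{n-1}$ for some $q,u\in\Bbbk$ with $q\neq0$, and $\kappa\Delta=(t+1)u\Delta=0$. If $\Delta=0$, then $u=-sq$ or $u=-tq$, which are the second and third cases. If $\Delta\neq0$, then $\kappa=0$. Here $u=0$ would force $t=0$ and $\Delta=0$, so $t=-1$ and $2q=3u$, which is the fourth case.
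\end{proof}

\begin{example}
A specialization of the $U$-polynomial is a $4$-invariant exactly when $yx_n=0$ for all $n\geq3$. For the Tutte symmetric function, the condition is $v(v+1)p_n=0$ for all $n\geq3$.
\end{example}

\begin{theorem}\label{thm:loopy}
A specialization of $\cL_G$ in $\Bbbk$ is a $4$-invariant if and only if one of the following holds.
\begin{enumerate}
\item We have $t=1$ and $x_j=0$ for all $j\geq3$.
\item We have $t\neq1$ and $x_j=1/(1-t)$ for all $j$.
\item We have $t=0$ and $x_j=0$ for all $j\geq1$.
\item We have $t=-1$ and $x_j=3/2$ for all $j$.
\item We have $x_j=0$ for all $j$.
\end{enumerate}
In the fourth case, $\cL_G=2^{-n}J(G)$ for graphs of order $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:substitution}, we have $w_n=x_{n-1}$ and $w_{n,1}=x_n-tx_{n-1}$. In the first case of Corollary \ref{cor:points}, the equation $w_{n,1}=-w_n$ gives $x_n=0$ for $n\geq3$.

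In the other cases, either all $x_j$ vanish or $x_j=qu^j$ with $q\neq0$, so that $w_{3,1}=(u-t)w_3$. In the second case $u=-sq$ and $w_{3,1}=-sw_3$. We may assume that $s\neq0$, and then $u=1$ and $q=1/(1-t)$. In the third case $u=-tq$ and $w_{3,1}=-tw_3$, so $u=0$ and $t=0$. In the fourth case $2q=3u$ and $w_{3,1}=2w_3$, so $u=1$ and $q=3/2$.

Conversely, substituting each of the five choices in \eqref{eq:substitution} gives one of the cases of Corollary \ref{cor:points}. The fourth choice gives $c=1/2$.
\end{proof}

We now drop multiplicativity and allow arbitrary linear combinations of the coefficients of $\cL_G$.

\begin{theorem}\label{thm:linear}
Fix $t\in\Bbbk$ and $n\geq5$. The linear functions of $\cL_G$ that satisfy the four-term relation on graphs of order $n$ have the following basis.
\[
\begin{array}{c|l}
t&\text{basis}\\\hline
1&\text{the power sum coefficients of }X_G\\
-1&1,\ e(G),\ \emp(G),\ J(G)\\
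0&1,\ e(G),\ \emp(G),\ \cl(G)\\
\text{otherwise}&1,\ e(G),\ \emp(G)
\end{array}
\]
The same holds with $W_G$ in place of $\cL_G$.
\end{theorem}

\begin{proof}
By triangularity, the $W_G$ span $R$ over $\Q[t]$. Since $W$ is multiplicative, the degree $n$ part of $I$ is spanned over $\Q[t]$ by the four-term relations of order $n$. The space in question for $W_G$ is therefore dual to the degree $n$ part of $R/I$ specialized at $t$.

If $t=1$, then by Theorem \ref{thm:main} its dimension is the number of partitions of $n$. If $t\neq1$, it is dual to the space of forms of degree $n$ in $q$ and $u$ that are divisible by $q$, modulo $\Delta\cdot(\kappa,(t+1)u)$. This space has dimension three when $\kappa$ and $(t+1)u$ are linearly independent, which happens exactly when $t\neq0,-1$. Otherwise it has dimension four.

The listed functions are $4$-invariants, and they are linearly independent. For $t=1$ this follows by evaluating them on disjoint unions of paths. For the other rows, evaluate them on forests with $m=0,1,2,3$ edges, where $J=3^n(-1/3)^m$ and $\cl$ takes the values $0,1,0,0$.

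It remains to show that they are linear functions of $\cL_G$. For $\beta\neq0,t$, setting $x_j=\beta^{j+1}/(\beta-t)$ in \eqref{eq:loopy} gives $\cL_G=(\beta/(\beta-t))^n\beta^{e(G)}$, so every function of $e(G)$ is obtained by interpolation. At $t=-1$, we obtain $J$ from Theorem \ref{thm:loopy}. At $t=0$, the polynomial $\cL_G$ is the product of $x_{e(H)}$ over the components $H$, so $\cl(G)$ is the sum over $k\geq2$ of $(-1)^k$ times the coefficient of $x_0^{n-k}x_{\binom k2}$. At $t=1$, the term of least index in \eqref{eq:substitution} is $(-1)^\nu x_{n-1}$. Hence for a partition $\lambda$ of $n$ with $\ell$ parts, the coefficient of $\prod_ix_{\lambda_i-1}$ in $\cL_G$ is $(-1)^{n-\ell}$ times the coefficient of $p_\lambda$ in $X_G$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} covers all quotient rings, and Theorem \ref{thm:linear} covers all linear functions at a fixed value of $t$. We have not classified linear functions that combine the coefficients of different powers of $t$ without factoring through $R/I$.
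\end{remark}

\section{Proof of Lemma \ref{lem:key}}\label{section:keylemma}

Fix a set of $n$ vertices, and identify a graph on it with the product of variables $e_{ij}$ over its edges. We extend $W$ by $\Q[t]$-linearity to all multilinear polynomials in the $e_{ij}$. Let $d_{ij}=e_{ij}-t$, and let $d_A$ be the product of the $d_{ij}$ over the edges of $A$. The $d_A$ form a basis of the multilinear polynomials, and comparing the expansion of $\prod(t+d_{ij})$ with \eqref{eq:W} shows that $W$ sends $d_A$ to $w_A$.

Let $a$ and $b$ be distinct vertices and let $S$ be a set of other vertices. Let $A$ be a graph on the vertices other than $b$ that has no edge from $a$ to $S$. Then
\begin{equation}\label{eq:element}
(e_{ab}-1)\Bigl(\prod_{v\in S}e_{bv}\Bigr)\Bigl(\prod_{v\in S}e_{av}-1\Bigr)d_A
\end{equation}
is a $\Q[t]$-linear combination of four-term relations, so $W$ sends it into $I$. For $S=\{v\}$, it is
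\begin{equation}\label{eq:triangle}
(s+d_{av})(s+d_{ab})(t+d_{bv})d_A.
\end{equation}

We first prove the statement about $\ker\theta$.

\begin{proposition}\label{prop:leaf}
We have $s\ker\theta\subseteq I$.
\end{proposition}

\begin{proof}
Let $A$ consist of two trees, of orders $i$ and $j$, that contain $a$ and $v$ respectively. Subtracting from \eqref{eq:triangle} the same expression with $a$ and $v$ exchanged gives $(s+d_{av})(d_{ab}-d_{bv})d_A$. Its image under $W$ is $s(w_{i+1}w_j-w_iw_{j+1})$.

The kernel of $\theta$ is spanned over $\Q[t]$ by differences of monomials in the $w_n$ that have the same degree and the same number of factors. Any two such monomials are connected by replacements of $w_{i+1}w_j$ with $w_iw_{j+1}$, so these binomials generate $\ker\theta$.
\end{proof}

For the remaining elements, we solve for the variables of nullity at most three and then test the solution against two further relations.

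\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $R'\subset R$ be generated by $t$ and the $w_{n,\nu}$ with $\nu\leq3$. We extend $\theta$ to a homomorphism
\[
\Theta:R'\to\Q[t,q,u,u^{-1}],\qquad\Theta(w_{n,\nu})=u^{n-1}m_\nu,
\]
where $m_0=q$ and $m_1,m_2,m_3$ will be chosen below. We call the image of an expression under $\Theta\circ W$ its \emph{value}. We write $\sigma=sq+u$, and we let $\langle\,\cdot\,\rangle$ be the linear functional on polynomials in $y$ of degree at most three given by $\langle y^\nu\rangle=m_\nu$.

When computing a value, an isolated vertex contributes a factor $q$, while attaching a leaf or subdividing an edge contributes a factor $u$. Thus the factor $(s+d_{ab})(t+d_{bv})$ in \eqref{eq:triangle} acts as $\kappa$ plus $u$ times an additional edge between $a$ and $v$. If $A$ has two components, of nullities $i$ and $j$, that contain $a$ and $v$ respectively, then \eqref{eq:triangle} has value
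\begin{equation}\label{eq:apart}
u^{n-3}\bigl(s\kappa m_im_j+u(\kappa+su)m_{i+j}+u^2m_{i+j+1}\bigr).
\end{equation}
If $A$ is connected of nullity $i$, then its value is
\begin{equation}\label{eq:together}
u^{n-2}\bigl\langle y^i(s+y)(\kappa+uy)\bigr\rangle.
\end{equation}

\smallskip\noindent\textbf{Step 1: Choosing $m_1$ and $m_2$.}
Choose $m_1$ so that \eqref{eq:apart} vanishes for $i=j=0$. Since $\kappa q+u^2=\sigma(tq+u)$, this gives
\begin{equation}\label{eq:m1}
\langle s+y\rangle=-\frac{\kappa q\sigma}{u^2}\qquad\text{and}\qquad q(m_1-u)=-\frac\Delta{u^2}.
\end{equation}
Choose $m_2$ so that \eqref{eq:together} vanishes for $i=0$, that is,
\begin{equation}\label{eq:m2}
\bigl\langle(s+y)(\kappa+uy)\bigr\rangle=s\kappa q+(\kappa+su)m_1+um_2=0.
\end{equation}

\smallskip\noindent\textbf{Step 2: Choosing $m_3$.}
In \eqref{eq:element}, take $S=\{v,v'\}$ and let $A$ consist of the isolated vertex $a$ and a tree $T$ on the remaining $n-2$ vertices. The factors
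\[
s+d_{ab},\qquad(t+d_{bv})(t+d_{bv'}),\qquad(t+d_{av})(t+d_{av'})-1
\]
join $a$, $b$, and $T$ in pairs. Their constant terms are $s$, $t^2$, and $t^2-1$. If we record a term with $k\geq1$ edges by $y^{k-1}$, then their other terms become $1$, $g$, and $g$, where $g=2t+y$. Grouping terms by the number of components, we find that the value is $u^{n-3}$ times
\begin{align}\label{eq:m3}
&st^2(t^2-1)q^3+uq\bigl(t^2(t^2-1)q+s(2t^2-1)\langle g\rangle\bigr)+u^2\bigl\langle(2t^2-1)g+(s+y)g^2\bigr\rangle\\\nonumber
&\qquad=t^2(t^2-1)q^2\sigma+(2t^2-1)u\sigma\langle g\rangle+u^2\bigl\langle(s+y)g^2\bigr\rangle.
\end{align}
Choose $m_3$ so that this vanishes.

The first relation in Step 1 exists for every $n\geq3$, and the other two relations exist for every $n\geq4$. Hence for each variable $w_{n,\nu}$ with $1\leq\nu\leq3$, the ideal $I\cap\ker\Theta$ of $R'$ contains $w_{n,\nu}$ plus a polynomial in $t$ and variables with fewer edges. It follows that every element of $R'$ is congruent to an element of $\Lambda$ modulo $I\cap\ker\Theta$, and so
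\begin{equation}\label{eq:values}
\Theta(I\cap R')\subseteq\theta(I\cap\Lambda).
\end{equation}

\smallskip\noindent\textbf{Step 3: The first family.}
For every $n\geq5$, we can take $(i,j)=(1,0)$ in \eqref{eq:apart}. By \eqref{eq:m2} and \eqref{eq:m1}, the value is
\[
u^{n-3}s\kappa q(m_1-u)=-su^{n-5}\kappa\Delta.
\]

\smallskip\noindent\textbf{Step 4: The second family.}
For every $n\geq5$, we can also take $i=1$ in \eqref{eq:together}, because a connected graph of order at least four and nullity one has two nonadjacent vertices. The value is $u^{n-2}\eta$, where $\eta=\langle y(s+y)(\kappa+uy)\rangle$. Since $ug=(\kappa+uy)+(u-stq)$, equation \eqref{eq:m2} gives
\[
u^2\bigl\langle(s+y)g^2\bigr\rangle=u\eta+(u-stq)^2\langle s+y\rangle.
\]
We also have $\langle g\rangle=(t+1)q+\langle s+y\rangle$. Substituting these and \eqref{eq:m1} into \eqref{eq:m3}, we obtain $u^3\eta=-q\sigma F$, where
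\[
F=t^2(t^2-1)qu^2+(2t^2-1)\bigl((t+1)u^3-u\kappa\sigma\bigr)-\kappa(u-stq)^2.
\]
Expanding and factoring gives
\begin{align*}
F&=-s\bigl(s^2t^3q^3+s^2t(4t+1)q^2u+(5t^3-7t^2+1)qu^2+(2t^2-2t-1)u^3\bigr)\\
&=-s\sigma(tq+u)\bigl(t\kappa-(t+1)u\bigr).
\end{align*}
The value is therefore $su^{n-5}\bigl(t\kappa-(t+1)u\bigr)\Delta$.

By \eqref{eq:values}, the values in Steps 3 and 4 lie in $\theta(I\cap\Lambda)$. Together with Proposition \ref{prop:leaf}, this proves Lemma \ref{lem:key}, and hence Theorem \ref{thm:main}.
\end{proof}

\end{document}
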